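\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[A Cobham theorem for rational bases]{A Cobham theorem for rational base numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Cobham and Bell describe the sequences that are automatic, or regular, in two multiplicatively independent integer bases. We extend them to rational bases.

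Let $\frac pq$ and $\frac rs$ be multiplicatively independent. We prove that a sequence which is regular in both bases, in the sense of Rigo and Stipulanti, is eventually a quasi-polynomial, unless $p$ and $r$ are powers of the same integer $b$. In that case the classical statement is false, and we show that all the exceptions are built from $b$-adic valuations and last non-zero digits.

The same description holds for automatic sequences if one of the bases is an integer, if the sequence is a fixed point of a block substitution, or if it is uniformly recurrent. For arbitrary automatic sequences, and more generally for all sequences with a linear representation in both bases, it holds outside a set having $O(N^{1-\epsilon})$ elements up to $N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A sequence is $k$-automatic when a finite automaton computes its $n$th term from the base-$k$ digits of $n$. It is $k$-regular \cite{AS} when a product of matrices does so. Both properties depend strongly on the base. If $k$ and $l$ are multiplicatively independent, then a sequence that is $k$- and $l$-automatic is eventually periodic by Cobham's theorem \cite{Cobham}, and a sequence that is $k$- and $l$-regular satisfies a linear recurrence by Bell's theorem \cite{Bell}. Cobham's theorem has been carried over to substitutions \cite{Durand}, to the Gaussian integers \cite{BFY} and to orders of number fields \cite{CS}. There are also versions that tolerate a set of errors of density zero \cite{BK,Konieczny}. In all these results the bases are algebraic integers.

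Rational base numeration systems were introduced in \cite{AFS}, in connection with Mahler's problem on the powers of $\frac32$ \cite{Mahler}. Rigo and Stipulanti defined automatic \cite{RS1} and regular \cite{RS2} sequences in these systems. So far, these classes have been compared with the classical ones through examples. Some $\frac32$-automatic words are not morphic \cite{RS1,DK}, and the parity of $n$ is not $\frac32$-automatic \cite{Marsault}. The sum-of-digits sequence in base $\frac32$ motivates the definition in \cite{RS2}, where a computer search failed to detect any $2$-, $3$- or $6$-regularity in it. Its reduction modulo $2$ is studied in depth in \cite{CERS,BCE}. We know of no theorem of Cobham type in which one of the bases is a non-integer rational number. The aim of this paper is to prove one.

The statement that one would first guess is false. The representations of $1,2,\ldots,9$ in base $\frac32$ are
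\[
2,\ 21,\ 210,\ 212,\ 2101,\ 2120,\ 2122,\ 21011,\ 21200,
\]
and the number of final zeroes is the $3$-adic valuation $\nu_3(n)$, exactly as in base $3$. So $\nu_3(n)\bmod 2$ is automatic in the multiplicatively independent bases $3$ and $\frac32$, and it is not eventually periodic. An example of the same kind appears in \cite{CS} for two algebraic integers generating the same ideal.

Our main result, Theorem~\ref{thm:main}, says that this is the only new phenomenon. Let $\frac pq$ and $\frac rs$ be multiplicatively independent, and consider a sequence over a field of characteristic zero that is regular in both bases. If $p$ and $r$ are multiplicatively independent, it is eventually a quasi-polynomial whose period is coprime to $qs$. If $p$ and $r$ are powers of $b$, it is eventually an explicit combination of quasi-polynomials, of $b$-adic valuations $\nu_b(n-c)$ with $c$ rational, and of the last non-zero digits of these numbers $n-c$. It is enough that the sequence be regular in one base and have a linear representation in the other. In particular, we determine all the sequences that are both $k$-automatic and $\frac pq$-automatic.

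The usual proofs are not available here. The numeration language is not regular, so representations of integers cannot be pumped. The proof of Krebs \cite{Krebs} uses powers of the two bases that are close to each other, and they would now have to be close at the primes dividing the denominators as well. We work instead in the profinite completion of $\Z$. To each of its points we attach the vector space spanned by the typical values of the sequence nearby, and we study the points where this space jumps. Berend's theorem \cite{Berend}, which extends Furstenberg's $\times2,\times3$ theorem \cite{Furstenberg} to solenoids, shows that there are essentially finitely many such points. The denominator of the base is then used to show that a linear recurrence can be continued across them. Finally, a comparison of the two bases at the real place turns recurrences into polynomials. The kinship between the theorems of Cobham and Furstenberg is well known, see for instance \cite{AB}, and arguing with singularities is in the spirit of \cite{SS}. We use neither Cobham's nor Bell's theorem, and we recover both (the latter in characteristic zero).

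One case is not completely settled. If neither base is an integer and the sequence is merely automatic in both, we obtain the same description outside a very sparse set, but we do not prove that this set is finite. Remark~\ref{rem:open} explains the obstacle, which is a question of Mahler's type.

The paper is organized as follows. Section~\ref{sec:bases} contains the definitions and the main theorem. In Section~\ref{sec:spans}, we introduce local spans and establish their properties for one base. The second base enters in Section~\ref{sec:singular}, where we locate the singular points. We obtain linear recurrences away from these points in Section~\ref{sec:rec}, and we solve them in Section~\ref{sec:real}. In Section~\ref{sec:proof}, we complete the proof and give applications, including the fact that the sum-of-digits sequence in base $\frac32$ is not $k$-regular for any $k$.

\section{Rational bases and elementary sequences}\label{sec:bases}

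Throughout, $K$ is a field of characteristic zero, and finite alphabets are regarded as subsets of $K$. A \emph{base} is a number $\alpha=\frac pq$ with $p>q\ge1$ coprime. Note that integer bases are allowed. Let $A_p=\{0,\ldots,p-1\}$. For $n\in\N$, write
\[
qn=p\,Tn+a(n),\qquad a(n)\in A_p.
\]
Then $Tn$ is the parent of $n$ in the numeration tree, and $\rep(n)=\rep(Tn)\,a(n)$ for $n\ge1$. The \emph{last $j$ digits} of $n$ form the word $w=a(T^{j-1}n)\cdots a(Tn)\,a(n)$. This word determines, and is determined by, $n\bmod p^j$. With $\val(a_{j-1}\cdots a_0)=\frac1q\sum_i a_i\alpha^i$, we have
\begin{equation}\label{eq:val}
n=\alpha^j\,T^jn+\val(w),\qquad 0\le \alpha^{-j}\val(w)<p,\qquad \alpha^{-j}\val(w)\in\Z[1/p].
\end{equation}

\begin{definition}
A \emph{state vector} in base $\alpha$ is a sequence $u:\N\to K^d$ for which there are matrices $\mu_a$, $a\in A_p$, such that $u(n)=\mu_{a(n)}u(Tn)$ for all $n$. A scalar or vector-valued sequence is \emph{$\alpha$-recognizable} if it is of the form $\lambda u$, where $u$ is a state vector and $\lambda$ is a linear map.
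\end{definition}

We put $\mu_{a_{j-1}\cdots a_0}=\mu_{a_0}\cdots\mu_{a_{j-1}}$, so that $u(n)=\mu_wu(T^jn)$ in the situation of \eqref{eq:val}. A scalar sequence is $\alpha$-recognizable if and only if it belongs to a finite-dimensional space $V$ of sequences that is \emph{stable}: for all $f\in V$ and $a\in A_p$, there is $g\in V$ with $f(n)=g(Tn)$ whenever $a(n)=a$. It suffices to check this for $n\ge n_0$, because we may add to $V$ all the sequences supported in $[0,n_0]$.

For $q=1$, these are the $p$-regular sequences of \cite{AS}. Every $\alpha$-automatic sequence \cite{RS1} is $\alpha$-recognizable: take for $u(n)$ the indicator vector of the state reached on input $\rep(n)$.

\begin{lemma}\label{lem:closure}
The scalar $\alpha$-recognizable sequences form an algebra. It contains the polynomials, the finitely supported sequences and the periodic sequences with period coprime to $q$. It is closed under $x\mapsto(x(Mn+t))_n$ for $M\ge1$ and $t\in\Z$, where $x$ is extended by zero to negative integers.
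\end{lemma}

\begin{proof}
Sums and products of stable spaces are stable. The relation $qn=p\,Tn+a(n)$ takes care of the sequence $(n)_n$ and of periodic sequences. Moreover,
\[
T(Mn+t)=M\,Tn+\Big\lfloor\frac{Ma(n)+qt}{p}\Big\rfloor,\qquad a(Mn+t)\equiv Ma(n)+qt \pmod p.
\]
So if $V$ is stable and $C$ is large, the sequences $f(Mn+t)$ with $f\in V$ and $|t|\le C$ span a stable space.
\end{proof}

A sequence is \emph{$\frac pq$-regular} \cite{RS2} if, for some $h$, the following holds in every factor of height $h$ of the numeration tree. The value at a node of the last level is a linear combination of the values at the nodes of the other levels, with coefficients that depend only on the shape of the factor and on the position of the node. We will only need the following feature of such sequences.

\begin{definition}
A scalar sequence $x$ is \emph{$\alpha$-recursive} if there are $h\ge1$ and polynomials $G_i$, $i\in\Z/p^h\Z$, such that, for all large $n$,
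\begin{equation}\label{eq:recursive}
x(n)=G_{n\bmod p^h}\big((x(T^jn+t))_{1\le j\le h,\ |t|\le h}\big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:recursive}
The following sequences are $\alpha$-recursive and $\alpha$-recognizable:
\begin{itemize}
\item the $\frac pq$-regular sequences, and the $p$-regular sequences if $q=1$;
\item the fixed points of $q$-block substitutions with images of length $p$, that is, the words over a finite alphabet in which $x(pn)\cdots x(pn+p-1)$ is a function of $x(qn)\cdots x(qn+q-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $n$, the residue $n\bmod p^h$ determines the shape of the factor of height $h$ rooted at $T^hn$, the position of $n$ in it, and the integers $t$ for which $T^jn+t$ is one of its nodes. So, after increasing $h$, a $\frac pq$-regular sequence satisfies \eqref{eq:recursive} with linear $G_i$. The same is true of a $p$-regular sequence, because for some $h$ each $x(p^hn+i)$ is a linear combination of the $x(p^jn+i')$ with $j<h$. Fixed points of block substitutions satisfy \eqref{eq:recursive} since any function on a finite set is polynomial.

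Now assume \eqref{eq:recursive} and consider the data formed by $n\bmod p^h$ and the values $x(T^jn+t)$ for $0\le j<h$ and $|t|\le C$. For $1\le j\le h$, the difference $T^j(n+t)-T^jn$ depends only on $t$ and $n\bmod p^h$, and its absolute value is at most $|t|/\alpha+p$. Hence, for $C$ and $n$ large, the data at $n$ are determined by $a(n)$ and the data at $Tn$. If $x$ takes finitely many values, this defines an automaton. If the $G_i$ are linear, it shows that the products of the sequences $x(T^jn+t)$ by the sequences of period $p^h$ span a stable space.
\end{proof}

\begin{example}
The sequence $2^{\nu_3(n)}$, with the value $0$ at $n=0$, is $3$-regular. It is also $\frac32$-regular, with $h=2$. Indeed, its value at $n\ge1$ is twice its value at $Tn$ if $a(n)=0$, and it is $1$ otherwise. Every factor of height $2$ has a node on level $1$ whose last digit is non-zero, and this node supplies the value $1$.
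\end{example}

For an integer $b\ge2$, let $\Z_b$ be the product of the rings $\Z_\ell$ of $\ell$-adic integers over the primes $\ell\mid b$. For $z\in\Z_b\setminus\{0\}$, let $\nu_b(z)$ be the largest $\nu$ with $z\in b^\nu\Z_b$. A \emph{linear recurrent} sequence satisfies a linear recurrence with constant coefficients from some index on. A \emph{quasi-polynomial of period $M$} is a sequence given by a polynomial on each residue class modulo $M$.

\begin{definition}
A \emph{$b$-adic pattern} is a function $f:\Z_b\to K$ with $f(0)=0$ for which there are $l\ge1$ and linear recurrent sequences $h_i$, $i\in\Z/b^l\Z$, such that
\[
f(z)=h_i(\nu_b(z))\quad\text{whenever } z\ne0\text{ and } z/b^{\nu_b(z)}\equiv i\pmod{b^l}.
\]
Given two bases $\alpha=\frac pq$ and $\beta=\frac rs$, a sequence is \emph{elementary} in the following cases.
\begin{itemize}
\item If $p$ and $r$ are multiplicatively independent, it is a quasi-polynomial with period coprime to $qs$.
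\item If $p$ and $r$ are powers of $b$, it is a finite sum of sequences $g(n)f(n-c)$, where $g$ is a quasi-polynomial with period coprime to $qs$, $f$ is a $b$-adic pattern, and $c\in\Q\cap\Z_b$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha=\frac pq$ and $\beta=\frac rs$ be multiplicatively independent bases.
\begin{enumerate}
\item Every elementary sequence is recognizable in both bases.
\item Conversely, let $x:\N\to K$ be recognizable in both bases. There are an elementary sequence $y$ and $\epsilon>0$ such that the set
\[
E=\{n\in\N\mid x(n)\ne y(n)\}
\]
has $O(L^{1-\epsilon})$ elements in every interval of length $L\ge1$.
\item The set $E$ is finite if $x$ is recursive in one of the two bases. In particular, it is finite if one of the bases is an integer, if $x$ is $\frac pq$-regular, or if $x$ is a fixed point of a $q$-block substitution with images of length $p$. It is also finite if $x$ is a uniformly recurrent word over a finite alphabet.
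\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (1)]
If $c=t/M$ with $M$ coprime to $b$, then $f(n-c)=\tilde f(Mn-t)$ for the pattern $\tilde f(z)=f(z/M)$. By Lemma~\ref{lem:closure}, it is thus enough to show that a pattern $f$ is $\alpha$-recognizable on $\N$ when $p=b^g$. If $a(n)=0$, then $n=b^gq^{-1}Tn$, and $q$ is a unit of $\Z_b$. If $a(n)\neq0$, then $\nu_b(n)<g$ and $f(n)$ depends only on $n\bmod b^{g+l}$. Hence the patterns with the same $l$ whose sequences $h_i$ satisfy a given recurrence, together with the sequences of period $b^{g+l}$, span a stable space.
\end{proof}

The rest of the paper is devoted to parts (2) and (3).

\section{Local spans}\label{sec:spans}

Only the base $\alpha$ is involved in this section. Let $\Zh=\prod_\ell\Z_\ell$. We regard $\Z_p$ and $\Z_q$ as direct factors of $\Zh$, and we write $z_p$ and $z_q$ for the corresponding components of $z\in\Zh$. A \emph{class modulo $M$} is a set $z+M\Zh$. A subset of $\N$ is \emph{thin} if it is nowhere dense in $\Zh$, that is, if every class contains a class disjoint from it. A property holds \emph{generically} on an open set $B$ if the integers $n\in B\cap\N$ for which it fails form a thin set. When $B$ is not mentioned, it is $\Zh$.

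The maps $a$ and $T$ extend continuously to $\Zh$ and to $\Z_p$, and \eqref{eq:val} remains valid. Let $w$ be a word of length $j$. The points with last digits $w$ form a class modulo $p^j$. The map $T^j$ sends this class homeomorphically onto a class modulo $q^j$, with inverse $z\mapsto\alpha^jz+\val(w)$. We say that $w$ \emph{follows} the points of the latter class. Every point is followed by a word of each length, since $p>q$. Given $z$ and $w$, we can always change $z_q$ so that $w$ follows $z$.

\begin{definition}
Let $y$ be a sequence with values in a finite-dimensional $K$-vector space. Its \emph{local span} at $z\in\Zh$ is the smallest subspace $y^*(z)$ that contains $y(n)$ generically on some neighborhood of $z$. The point $z$ is \emph{singular} for $y$ if $y^*$ is not constant on any neighborhood of $z$.
\end{definition}

We will use the following facts constantly.
\begin{itemize}
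\item[(S1)] We have $y^*(z')\subseteq y^*(z)$ for $z'$ near $z$. So $z$ is non-singular if the dimension of $y^*$ has a local minimum at $z$, and the singular points form a closed nowhere dense set.
\item[(S2)] We have $y(n)\in y^*(n)$ generically, as one sees near each non-singular point. Consequently, if $O$ is open and dense, then $y^*(z)=\sum_{z'\in O\cap B}y^*(z')$ for all small enough neighborhoods $B$ of $z$.
\item[(S3)] Let $w$ be a word of length $j\ge0$ following $z$, and let $\Lambda$ be a linear map. If $y(\alpha^jn+\val(w))=\Lambda y'(n)$ for all $n$ near $z$, then $y^*(\alpha^jz+\val(w))=\Lambda y'^*(z)$. In particular, $(\lambda u)^*=\lambda u^*$, and a state vector satisfies
\[
u^*(\alpha^jz+\val(w))=\mu_wu^*(z).
\]
\end{itemize}

The next result replaces the pumping lemma. It implies that local spans do not depend on $z_q$, which generalizes the observation of \cite{Marsault} that an automaton cannot compute $n\bmod q$.

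\begin{prop}\label{pro:indep}
Let $y$ be $\alpha$-recognizable. There are an integer $m$ coprime to $pq$, an integer $J\ge1$ and a dense open set $O\subseteq\Zh$ such that:
\begin{itemize}
\item[(a)] $y^*(z)$ depends only on $z_p$ and $z\bmod m$;
\item[(b)] $T^{-1}O\subseteq O$, and $y(n)\in y^*(n)$ for \emph{all} $n\in O\cap\N$;
\item[(c)] each class modulo $p^jm$ contains a class modulo $p^{j+J}m$ lying in $O$.
\end{itemize}
\end{prop}

\begin{proof}
It is enough to treat a state vector $u$. By (S1) and (S2), there is a class $B_0$ on which $u^*$ is constant and contains $u(n)$ for all $n\in B_0\cap\N$. We may assume that its modulus is $p^gq^gm$ with $m$ coprime to $pq$. Let $w_0$ be a word of length $g$ following the points of $B_0$. Then $B=\alpha^gB_0+\val(w_0)$ is a class modulo $p^{2g}m$. Put $O=\bigcup_{j\ge0}T^{-j}B$. The set $T^{-j}B$ is a union of classes modulo $p^{j+2g}m$, one for each word of length $j$. By (S3), on each of them $u^*$ is constant and contains $u(n)$ for all $n$. This proves (b).

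Choose $i$ such that the representations of $0,\ldots,m-1$ have at most $i$ digits. In a class modulo $p^jm$, the last $j$ digits of $z$ and the residue $T^jz\bmod m$ are fixed, and the other digits are free. By \eqref{eq:val}, we can choose the next $i$ digits so as to give $T^{j+i}z$ any residue modulo $m$. The following $2g$ digits give it any residue modulo $p^{2g}$. So we can force $T^{j+i}z\in B$, and (c) holds with $J=i+2g$. In particular, $O$ is dense.

Finally, membership in $O$ and the restriction of $u^*$ to $O$ depend only on $z_p$ and $z\bmod m$. So (a) follows from (S2).
\end{proof}

\begin{corollary}\label{cor:thin}
Let $E$ be the support of an $\alpha$-recognizable sequence. If $E$ is thin, then:
\begin{itemize}
\item[(a)] for some $\epsilon>0$, it has $O(L^{1-\epsilon})$ elements in every interval of length $L\ge1$;
\item[(b)] every open interval $I\subseteq\R_{>0}$ contains an open interval $I'$ such that $E\cap\alpha^jI'=\emptyset$ for all large $j$.
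\end{itemize}
\end{corollary}

\begin{proof}
All the local spans are zero, so $E$ is disjoint from the set $O$ of Proposition~\ref{pro:indep}. Hence $E$ meets at most $m(p^J-1)^i$ classes modulo $p^{iJ}m$. Taking $p^{iJ}\le L<p^{(i+1)J}$ gives (a).

The points $z$ such that $z+t\in O$ for all $|t|\le p$ form a dense open set, which contains a class. For large $i$, the interval $\alpha^iI$ contains $(n,n+1)$ for some $n$ in this class. If $N\in\alpha^j(n,n+1)$, then $|T^jN-n|\le p$ by \eqref{eq:val}, so $N\in O$. Take $I'=\alpha^{-i}(n,n+1)$.
\end{proof}

For a sequence $y$, let $y^{[L]}(n)=(y(n),\ldots,y(n+L))$. If $y$ is recognizable, so is $y^{[L]}$.

\begin{lemma}\label{lem:rank}
Let $y$ be $\alpha$-recognizable. The dimension of $(y^{[L]})^*(z)$ is bounded independently of $L$ and $z$. Moreover, there is an integer $k(y)$ such that, for all large $L$, this dimension is at least $k(y)$ everywhere, with equality exactly at the non-singular points of $y^{[L]}$.
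\end{lemma}

\begin{proof}
Let $y=\lambda u$ and $\alpha^j\ge L$. For $0\le t\le L$ we have $0\le T^j(n+t)-T^jn\le p+1$. So on each class modulo $p^j$, the vector $y^{[L]}(n)$ is a fixed linear function of $u^{[p+1]}(T^jn)$. This bounds the dimension by $(p+2)d$.

Let $k(y)$ be the largest dimension that occurs at a non-singular point, for any $L$. It is attained for some $L_0$ on a whole class $B$ modulo some $M$. Given $z$, choose $0\le t<M$ with $z+t\in B$. For $L\ge L_0+M$, the space $(y^{[L]})^*(z)$ projects onto $(y^{[L_0]})^*(z+t)$, so its dimension is at least $k(y)$. The case of equality follows from maximality and (S1).
\end{proof}

Let $X_y(z)$ be the space of two-sided sequences $\xi=(\xi_t)_{t\in\Z}$ such that $(\xi_t,\ldots,\xi_{t+L})\in(y^{[L]})^*(z+t)$ for all $t$ and $L$. The projections between these local spans are onto and their dimensions are bounded. Hence $X_y(z)$ is finite-dimensional and projects onto each of them. It does not depend on $z_q$, and $X_y(z+1)$ is the shift of $X_y(z)$. Applying (S3) to all windows, we see that $X_{\lambda u}(z)=\lambda X_u(z)$, and that for a state vector the formula
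\begin{equation}\label{eq:theta}
(\Theta\xi)_t=\mu_{a(z+t)}\,\xi_{T(z+t)-Tz}
\end{equation}
defines a \emph{surjective} linear map $\Theta:X_u(Tz)\to X_u(z)$.

We close this section with the behavior of a state vector near a rational point.

\begin{lemma}\label{lem:rational}
Let $u$ be a state vector and let $c\in\Zh$ with $c_p\in\Q$. There is $e\ge1$, which may be replaced by any of its multiples, with the following property. Let $c'=T^ec$, and let $w_i$ be the word formed by the last $ei$ digits of $c$. There is a matrix $A$ such that, for all $i\ge1$ and $z\in\Z_p$,
\[
\mu_{w_i}=\mu_{w_1}A^{i-1},\qquad c_p=\alpha^{ei}c'_p+\val(w_i),\qquad u^*(T^{ei}c+z)=u^*(c'+z).
\]
The point $c+\alpha^{ei}z$ has last digits $w_i$, and $T^{ei}$ maps it to $T^{ei}c+z$.
\end{lemma}

\begin{proof}
The rational numbers $T^jc_p$ are bounded, and their denominators divide that of $c_p$. So the $T$-orbit of $c$ has a finite image in $\Z_p\times\Z/m\Z$, where $m$ is given by Proposition~\ref{pro:indep} for $u$. Choose $e$ such that $T^ec$ and $T^{2e}c$ have the same image. Let $A=\mu_w$, where $w$ is formed by the last $e$ digits of $c'$. All the assertions follow.
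\end{proof}

\section{Singular points in two bases}\label{sec:singular}

From now on, $\alpha=\frac pq$ and $\beta=\frac rs$ are multiplicatively independent. The ring $R=\Z[1/pqrs]$ embeds diagonally as a lattice in $H\times H'$, where
\[
H=\prod_{\ell\mid p}\Q_\ell,\qquad H'=\R\times\prod_{\ell\mid qrs,\ \ell\nmid p}\Q_\ell .
\]
The quotient $Y=(H\times H')/R$ is the solenoid dual to $R$. Let $\pi:H\times H'\to Y$ be the projection. We need the one-dimensional case of Berend's theorem.

\begin{theorem}[{\cite[Theorem~II.1]{Berend}}]\label{thm:berend}
Let $\Gamma$ be a group of units of $R$ containing two multiplicatively independent elements. Assume that, for the real place and for each prime dividing $pqrs$, some element of $\Gamma$ has absolute value greater than $1$ there. Then every closed $\Gamma$-invariant proper subset of $Y$ is finite.
\end{theorem}

The group generated by $\alpha$ and $\beta$ satisfies these assumptions.

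\begin{prop}\label{pro:singular}
Let $y$ be recognizable in both bases. Assume that $y^*$ has the same dimension $k$ at all non-singular points, and let $\Sigma=\{z_p\mid z\text{ is singular for }y\}$. Then $\Sigma$ is a finite set of rational numbers. It is empty if $p$ and $r$ are multiplicatively independent.
\end{prop}

\begin{proof}
By (S1), a point $z$ is singular if and only if $\dim y^*(z)>k$. By Proposition~\ref{pro:indep}(a), $\Sigma$ is compact and nowhere dense in $\Z_p$. Write $y=\lambda u$ in base $\alpha$.

\emph{Step 1: the rescalings of $\Sigma$ stay in a nowhere dense set.}
Choose $J$ such that the exterior powers $\wedge^{k+1}(\lambda\mu_w)$ with $|w|\le J$ span the same space as all of them. Let $z$ be singular, and let $w$ be its last $j$ digits. Then $\lambda\mu_wu^*(T^jz)$ has dimension greater than $k$. Hence so does $\lambda\mu_{w'}u^*(T^jz)$ for some word $w'$ of length $i\le J$. Change the $q$-component of $T^jz$ so that $w'$ follows it. This does not affect $u^*$, so we obtain a singular point $z'$ with $T^iz'_p=T^jz_p$.

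By \eqref{eq:val}, $\rho=\alpha^{-j}z_p-\alpha^{-i}z'_p$ belongs to $\Z[1/p]$ and $|\rho|<p$. Moreover, $\pi(\rho,0)=\pi(0,-\rho)$. So, with $S=\pi(\Sigma\times\{0\})$ and $W=[-p-r,p+r]\times\prod\Z_\ell\subseteq H'$, we have
\begin{equation}\label{eq:cover}
\alpha^{-j}S\subseteq\bigcup_{i\le J}\alpha^{-i}S+\pi(\{0\}\times W)\qquad\text{for all }j\ge0.
\end{equation}
The right-hand side is compact and nowhere dense, because $\pi$ is a local homeomorphism.

\emph{Step 2: $p$ and $r$ have different prime factors.}
By symmetry, we may assume that some prime $\ell$ divides $p$ but not $r$. Proposition~\ref{pro:indep}(a) in base $\beta$ shows that $\Sigma$ is invariant under translation by $\ell^g\Z_\ell$ for some $g$. If $\Sigma\ne\emptyset$, then $\alpha^{-j}S$ contains a translate of $\pi(\ell^{g-j}\Z_\ell)$. These compact groups increase to $\pi(\Q_\ell)$, which is dense in $Y$ by strong approximation. So any given non-empty open set meets $\alpha^{-j}S$ for large $j$. This contradicts \eqref{eq:cover}, and thus there is no singular point.

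\emph{Step 3: $p$ and $r$ have the same prime factors.}
Now $\Z_p=\Z_r$, the inclusion \eqref{eq:cover} also holds for $\beta$, and $W$ is mapped into itself by $\alpha^{-1}$ and $\beta^{-1}$. Therefore all the sets $\alpha^{-i}\beta^{-j}S$ with $i,j\ge0$ lie in the compact nowhere dense set
\[
\bigcup_{i,j\le J}\alpha^{-i}\beta^{-j}S+\pi(\{0\}\times(W+W)),
\]
where $J$ is suitable for both bases. The set
\[
\Omega=\bigcap_{n\ge0}\overline{\bigcup_{i,j\ge n}\alpha^{-i}\beta^{-j}S}
\]
is closed, proper, and invariant under $\alpha^{\pm1}$ and $\beta^{\pm1}$. By Theorem~\ref{thm:berend}, it is finite. Its points are then fixed by a power of $\alpha$, so $M\Omega\subseteq\{0\}$ for some integer $M\ge1$.

Let $\gamma=\alpha\beta$. The sets $M\gamma^{-j}S$ converge to $0$ as $j\to\infty$. Near $0$, the map $\gamma^{-1}$ can be lifted to $H\times H'$, and it expands $H$. So a point whose forward orbit stays close to $0$ lifts to a point with zero component in $H$. Hence $M\gamma^{-j}S\subseteq\pi(\{0\}\times W)$ for some $j$. This means that, for each $z\in\Sigma$, the element $M\gamma^{-j}z$ belongs to the lattice $R$ and to the compact set $M\gamma^{-j}\Z_p\times W$. So $\Sigma$ is a finite subset of $\Q$.

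\emph{Step 4: $p$ and $r$ have the same prime factors and are multiplicatively independent.}
Suppose that $c$ is singular, and put $F(z)=y^*(c+z)$ for $z\in\Z_p$. By Step~3, there is an open ideal $I$ of $\Z_p$ such that $F$ is locally constant of dimension $k$ on $I\setminus\{0\}$. With the notation of Lemma~\ref{lem:rational},
\[
F(\alpha^{ei}z)=\lambda\mu_{w_1}A^{i-1}u^*(c'+z).
\]
So, for non-zero $z,z'$ and large $i$, the equality $F(\alpha^{ei}z)=F(\alpha^{ei}z')$ says that the map $\wedge^{k+1}(\lambda\mu_{w_1}A^{i-1})$ vanishes on $\wedge^{k+1}(u^*(c'+z)+u^*(c'+z'))$. From some index on, these maps satisfy a linear recurrence with non-zero constant term. After shrinking $I$, we thus have an integer $D$ with the following property. For $z,z'\in I\setminus\{0\}$, if $F(\alpha^{ei}z)=F(\alpha^{ei}z')$ holds for $D$ consecutive values of $i\ge0$, then it holds for all $i\ge0$.

We may assume that the same is true for $\beta$, with the same $e$, $I$ and $D$. Consequently, for $z,z'\in I\setminus\{0\}$, if
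\begin{equation}\label{eq:square}
F(\alpha^{ei}\beta^{ej}z)=F(\alpha^{ei}\beta^{ej}z')
\end{equation}
holds on a $D\times D$ square of pairs $(i,j)\in\N^2$, then it holds on all of $\N^2$.

The ratio $\nu_\ell(p)/\nu_\ell(r)$ is not the same for all primes $\ell\mid p$. Let $P_0$ and $P_1$ be the disjoint sets of primes where it is minimal and maximal, respectively. There is an element $\delta$ of the group generated by $\alpha^e$ and $\beta^e$ with $\nu_\ell(\delta)=0$ for $\ell\in P_0$ and $\nu_\ell(\delta)>0$ for the other primes $\ell\mid p$. (Such extremal quotients are also used in \cite{CS}.)

Let $z,z'\in I$ have all their coordinates non-zero, and assume that their coordinates in $P_0$ agree. Then $\delta^n(z-z')\to0$, while $\delta^nz$ stays in a compact subset of $I\setminus\{0\}$. So for large $n$, the pair $(\delta^nz,\delta^nz')$ satisfies \eqref{eq:square} for $0\le i,j<D$, and hence for all $i,j\ge0$. It follows that $(z,z')$ satisfies \eqref{eq:square} for all large $i,j$, and hence for $i=j=0$. Thus $F(z)=F(z')$.

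The same holds with $P_1$ in place of $P_0$. Since these two sets are disjoint, $F$ is constant on the points of $I$ having no zero coordinate. By (S2) and Proposition~\ref{pro:indep}(a), we get $\dim y^*(c)=k$, a contradiction.
\end{proof}

\section{Recurrences across singular points}\label{sec:rec}

If there is no singular point, it is easy to deduce a linear recurrence. When $p$ and $r$ are multiplicatively dependent, more work is needed. For instance, the differences of $\nu_3(n!)$ are elementary, although this sequence is not. The denominator of the base is what rules out such sequences.

We say that a representation $y=\lambda u$ is \emph{reduced} if $\bigcap_{|w|\le J}\ker\lambda\mu_w=0$ for some $J$. Every recognizable sequence has one: take the quotient of the state space by the invariant subspace $\bigcap_w\ker\lambda\mu_w$.

\begin{prop}\label{pro:rec}
Let $x:\N\to K$ be recognizable in both bases. There is a finite set $\Sigma'\subseteq\Q\cap\Z_p$, which is empty if $p$ and $r$ are multiplicatively independent, with the following property. Every $z\in\Zh$ with $z_p\notin\Sigma'$ lies in a class $t+M\Zh$, $t\in\N$, such that $(x(Mn+t))_n$ generically satisfies a non-trivial linear recurrence with constant coefficients.
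\end{prop}

\begin{proof}
If $p$ and $r$ are multiplicatively dependent, then $\Z_p=\Z_r$ and the bases are not both integers. In that case we name them so that $q>1$.

\emph{Step 1: propagation of zeroes.}
Take $L$ large as in Lemma~\ref{lem:rank}. Put $v=x^{[L]}$, and let $\Sigma$ be the set given by Proposition~\ref{pro:singular} for $x^{[L+1]}$. If $z_p\notin\Sigma$, then $(x^{[L+1]})^*(z)$ has dimension $k(x)$. It projects onto $v^*(z)$ and onto $v^*(z+1)$, which have dimension at least $k(x)$. So both projections are bijective, and
\begin{equation}\label{eq:propv}
\eta_0=0\iff\eta_1=0\qquad(\eta\in X_v(z),\ z_p\notin\Sigma).
\end{equation}

Let $v=\lambda u$ be a reduced representation in base $\alpha$, and let $Q=q^J$. Let $\Sigma_1$ be the set of $c\in\Z_p$ such that $\alpha^{|w|}c+\val(w)+t\in\Sigma$ for some $|w|\le J$ and $0\le t<p^J$. This is a finite subset of $\Q$, and it is empty if $\Sigma$ is. We claim that
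\begin{equation}\label{eq:propu}
\xi_0=0\iff\xi_Q=0\qquad(\xi\in X_u(z),\ z_p\notin\Sigma_1).
\end{equation}
Indeed, let $|w|=j\le J$, and change $z_q$ so that $w$ follows $z$. Then $w$ also follows $z+Q$. By \eqref{eq:theta}, the sequence $\eta=\lambda\Theta^j\xi$ in $X_v(\alpha^jz+\val(w))$ takes the values $\lambda\mu_w\xi_0$ at $0$ and $\lambda\mu_w\xi_Q$ at $\alpha^jQ$. By \eqref{eq:propv}, these two values vanish simultaneously. Since the representation is reduced, the claim follows.

\emph{Step 2: the two tails carry the same information.}
Let $Z^+(z)$ be the subspace of those $\xi\in X_u(z)$ with $\xi_t=0$ for all large $t$. Define $Z^-(z)$ in the same way with $t\to-\infty$. Both subspaces have codimension $k(u)$. To see this, take $L'\ge Q$ large, and take $t$ large such that $z+t$ is non-singular for $u^{[L']}$. By \eqref{eq:propu}, $Z^+(z)$ is the kernel of the projection of $X_u(z)$ onto $(u^{[L']})^*(z+t)$, which has dimension $k(u)$. The case of $Z^-(z)$ is symmetric.

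The map $\Theta$ is onto and sends $Z^\pm(Tz)$ into $Z^\pm(z)$. As the codimensions are equal, we get
\[
\Theta^{-1}Z^\pm(z)=Z^\pm(Tz).
\]
Call $z$ \emph{ramified} if $Z^+(z)\ne Z^-(z)$. We have just shown that $z$ is ramified if and only if $Tz$ is. This property does not depend on $z_q$. By \eqref{eq:propu}, it implies that $z_p\in\Sigma_1+\Z$.

Suppose that some $z$ is ramified. Then $\Sigma_1\ne\emptyset$, so $q>1$. For every word $w$ of length $j$, we can change $z_q$ so that $w$ follows $z$. This yields a ramified point with $p$-component $\alpha^jz_p+\val(w)$. Each of the $q^j$ classes modulo $q^j$ is followed by some word, and two words whose values differ by an integer follow the same class. So these $p$-components take $q^j$ distinct values modulo $\Z$. This is absurd when $q^j>\#\Sigma_1$. Hence $Z^+(z)=Z^-(z)$ for all $z$, and we denote this space by $Z(z)$.

\emph{Step 3: the recurrence.}
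Let $\Sigma'$ be the finite set of $c$ such that $\Sigma_1$ contains both a point $c+t$ with $t\ge0$ and a point $c+t$ with $t<0$, where $t$ is an integer. Put $u'=u^{[Q-1]}$. If $z_p\notin\Sigma'$, then \eqref{eq:propu} can be iterated on at least one side. So the kernel of the projection of $X_u(z)$ onto $u'^*(z)$ is $Z(z)$.

Given such a point $z$, choose a class $B=z+M_0\Zh$ whose projection to $\Z_p$ avoids $\Sigma'$. At every $z'\in B$, the local span of $(u'(n),u'(n+M_0))$ is then the graph of an isomorphism $u'^*(z')\to u'^*(z'+M_0)$. Its dimension is always $k(u)$, so it is locally constant on $B$ by (S1). By compactness and (S2), we have $u'(n+M_0)=\psi(n)u'(n)$ generically on $B$, where the matrix $\psi(n)$ depends only on $n$ modulo some multiple $M$ of $M_0$. Multiplying these relations, we get a constant matrix $\Psi$ with $u'(n+M)=\Psi u'(n)$ generically on $z+M\Zh$. Since $x(n)$ is a linear function of $u'(n)$, the Cayley--Hamilton theorem concludes the proof.
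\end{proof}

\section{From recurrences to polynomials}\label{sec:real}

A recurrence that holds only generically does not determine a sequence. For instance, the length of $\rep(n)$ has generically zero differences. To exclude such behavior we compare the two bases at the real place. Let $\sigma$ denote the shift on sequences.

\begin{lemma}\label{lem:constant}
Let $y:\N\to K$ be recognizable in both bases. If $\sigma y=y$ generically, then $y$ is generically constant.
\end{lemma}

\begin{proof}
Let $y=\lambda u$ be a reduced representation in base $\alpha$, and let $Q=q^J$. Put $y_w=\lambda\mu_wu$. Every $y_w$ is a linear combination of those with $|w|\le J$, and
\begin{equation}\label{eq:yw}
y_w(n)=y(\alpha^{|w|}n+\val(w))\qquad\text{if $w$ follows $n$}.
\end{equation}
By Proposition~\ref{pro:indep}(a), an $\alpha$-recognizable sequence that vanishes generically on a class modulo $q^j$ vanishes generically. So \eqref{eq:yw} gives $y_w(n+q^{|w|})=y_w(n)$ generically. Therefore $y_w(n+Q)=y_w(n)$ generically, first for $|w|\le J$ and then for all $w$.

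Let $w$ and $w'$ have the same length $j\ge J$ and the same prefix of length $J$. There is a multiple $t$ of $Q$ such that $w'$ follows $n+t$ whenever $w$ follows $n$. For these $n$, the integers $\alpha^jn+\val(w)$ and $\alpha^j(n+t)+\val(w')$ differ by a constant. Hence $y_w(n)=y_{w'}(n+t)=y_{w'}(n)$ generically on a class modulo $q^j$, and so generically. In other words, $\lambda\mu_w$ and $\lambda\mu_{w'}$ agree on every $u^*(z)$.

Let $O$ be given by Proposition~\ref{pro:indep} for $u$. Assume that $T^Jn\in O$ and $T^iN=n$. Apply the above to the word $w$ formed by the last $J+i$ digits of $N$, and to the word $w'$ obtained by replacing the last $i$ digits with zeroes. We get
\[
y(N)=\lambda\mu_0^{\,i}\,u(n)=:F_n(i).
\]
Let $O_1$ be given by Proposition~\ref{pro:indep} for $\sigma y-y$, so that this sequence vanishes on $O_1\cap\N$. Let $O_2$ be the dense open set of $z\ne0$ such that $T^Jz\in O$ and $z+t\in O_1$ for $|t|\le p$. For $n\in O_2\cap\N$, the sequence $y$ is constant on the interval of integers $N$ with $|T^iN-n|\le p$. By \eqref{eq:val}, it follows that
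\[
y=F_n(i)\quad\text{on }\alpha^i[n,n+1]\cap\N.
\]
In the same way, in base $\beta$, we fix $n'\ge1$ and a linear recurrent sequence $G$ such that $y=G(j)$ on $\beta^j[n',n'+1]\cap\N$.

Let $n\in O_2\cap\N$. There is a non-empty open interval $I$ such that $\alpha^i[n,n+1]$ and $\beta^j[n',n'+1]$ share an integer whenever $i,j$ are large and $i\log\alpha-j\log\beta\in I$. For such pairs, $F_n(i)=G(j)$.

For large indices, $F_n$ and $G$ coincide with two-sided sequences $\tilde F$ and $\tilde G$ that satisfy recurrences with non-zero constant terms. Let $D$ be the sum of their orders. Along each line of $\Z^2$, the function $\tilde F(i)-\tilde G(j)$ satisfies such a recurrence, of order at most $D$. Two consecutive convergents of the irrational number $\log\beta/\log\alpha$ give a basis of $\Z^2$ on which the form $i\log\alpha-j\log\beta$ is as small as we wish. By Kronecker's theorem, we can therefore find a $D\times D$ grid in this basis, with $i,j$ large, on which the form takes its values in $I$. The function $\tilde F(i)-\tilde G(j)$ vanishes on this grid, and hence on $\Z^2$. So $\tilde F$ and $\tilde G$ are equal to a constant $\kappa$, which does not depend on $n$.

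The sequence $F_n(i)-\kappa$ is eventually zero and satisfies a recurrence of order $d+1$ from $i=0$ on. So it vanishes at $i=d+1$. Thus $y=\kappa$ at every integer of the dense open set $T^{-d-1}O_2$.
\end{proof}

\begin{prop}\label{pro:poly}
Let $y:\N\to K$ be recognizable in both bases. If $y$ generically satisfies a non-trivial linear recurrence, then it is generically equal to a quasi-polynomial.
\end{prop}

\begin{proof}
The polynomials $P$ such that $P(\sigma)y=0$ generically form a non-zero ideal. Its monic generator $P_0$ satisfies $P_0(0)\ne0$. For a monic polynomial $P$, let $P^{\langle M\rangle}$ be the monic polynomial whose roots are the $M$th powers of those of $P$, with multiplicities. Then $P$ divides $P^{\langle M\rangle}(X^M)$.

Keep the notation $y_w$ of the previous proof. By \eqref{eq:yw} and Proposition~\ref{pro:indep}(a), $P(\sigma^{p^j})y$ vanishes generically if and only if $P(\sigma^{q^j})y_w$ does for all words $w$ of length $j$. Taking $P=P_0^{\langle p^j\rangle}$ shows that each $y_w$ generically satisfies a recurrence. The $y_w$ span a finite-dimensional space, so one monic polynomial $P_1$ works for all of them. Taking now $P=P_1^{\langle q^j\rangle}$, we see that $P_0$ divides $P_1^{\langle q^j\rangle}(X^{p^j})$ for every $j$.

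So if $\rho$ is a root of $P_0$, then for each $j$ we have $\rho^{p^j}=\theta^{q^j}$ for some root $\theta$ of $P_1$. The same $\theta$ occurs for two indices $j<j'$. This gives $\rho^{p^{j'}}=\rho^{p^jq^{j'-j}}$, so $\rho$ is a root of unity.

Hence $(\sigma^M-1)^gy=0$ generically for some $M$ and $g$. By Lemma~\ref{lem:closure}, we may pass to the subsequences $y(Mn+t)$ and assume that $M=1$. By Lemma~\ref{lem:constant}, $(\sigma-1)^{g-1}y$ is generically a constant $\kappa$. We subtract $\kappa\binom{n}{g-1}$ from $y$ and conclude by induction on $g$.
\end{proof}

\section{The main theorem and its consequences}\label{sec:proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main}]
By Propositions~\ref{pro:rec} and~\ref{pro:poly}, every $z$ with $z_p\notin\Sigma'$ lies in a class on which $x$ is generically equal to a polynomial $P_z$. This polynomial is unique, and it is a locally constant function of $z$.

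If the class has modulus $M$ and $\deg P_z=g$, then the polynomials $P_z(X+iM)$, $0\le i\le g$, are linearly independent. So $\dim(x^{[gM]})^*(z)>g$. By Lemma~\ref{lem:rank}, the degrees are thus bounded by some $g_0$. Now $P_z$ can be read off from the local span of the sequence $(x(n),1,n,\ldots,n^{g_0})$, which is recognizable in both bases. So Proposition~\ref{pro:indep}(a) applies to $z\mapsto P_z$ in both bases.

Suppose that $\Sigma'$ is empty. By compactness, $z\mapsto P_z$ has a period coprime to $q$ and a period coprime to $s$. So $y(n)=P_n(n)$ is a quasi-polynomial with period coprime to $qs$, and it is elementary.

Otherwise, $p$ and $r$ are powers of some $b$, and $P_z$ depends only on $z_p$ and $z\bmod m$ for some $m$ coprime to $pqs$. Fix $c\in\Zh$ with $c_p\in\Sigma'$. Write $x=\lambda u$, where $1,n,\ldots,n^{g_0}$ are among the coordinates of the state vector $u$. Use the notation of Lemma~\ref{lem:rational}, with $e$ so large that $c_p+p^e\Z_p$ contains no other point of $\Sigma'$. For non-zero $z\in p^e\Z_p$, write
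\[
P_{c+z}(X)=\sum_{g\le g_0}f_g(z)\,(X-c_p)^g,
\]
and put $f_g(z)=0$ for all other $z\in\Z_p$. We claim that each $f_g$ is a $b$-adic pattern.

Let $z\in\Z_p\setminus\{0\}$ and $i\ge1$. Generically near $T^{ei}c+z$, we have
\[
\lambda\mu_{w_1}A^{i-1}u(n)=x\big(c_p+\alpha^{ei}(n-c'_p)\big)=\sum_g f_g(\alpha^{ei}z)\,\alpha^{eig}(n-c'_p)^g.
\]
The two outer expressions are linear forms in $u(n)$, and they agree on $u^*(T^{ei}c+z)=u^*(c'+z)$. So they are generically equal near $c'+z$, a point that does not depend on $i$. The left-hand side satisfies, as a function of $i$, the recurrence given by the characteristic polynomial of $A$. Comparing coefficients, we find that $i\mapsto f_g(\alpha^{ei}z)$ satisfies, for $i\ge1$, a linear recurrence that does not depend on $z$. Its initial values are locally constant functions of $z$ on the compact set $\Z_p\setminus p^e\Z_p$. So on this set, the whole sequence depends only on $z\bmod b^l$ for some $l$.

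Let $p^e=b^h$. For $z'\in\Z_b\setminus b\Z_b$ and $\nu=hi+\nu_0$ with $0\le\nu_0<h$, we have $b^\nu z'=\alpha^{ei}\cdot q^{ei}b^{\nu_0}z'$. The residue $q^{ei}\bmod b^l$ is periodic in $i$. Hence $f_g(b^\nu z')$ depends only on $\nu$ and $z'\bmod b^l$. As a function of $\nu\ge h$, it is an interlacing of finitely many linear recurrent sequences, so it is linear recurrent. This proves the claim.

We can now partition $\Zh$ into finitely many classes with moduli coprime to $qs$, such that on each of them either $P_z$ is constant or the above description applies. This gives an elementary sequence $y$ with $y(n)=P_n(n)$ for all $n\notin\Sigma'$.

In both cases $x=y$ generically. By part (1), $x-y$ is recognizable in both bases, and its support $E$ is thin. Corollary~\ref{cor:thin}(a) gives the bound.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem~\ref{thm:main}]
We keep the above notation. Assume first that $x$ is $\alpha$-recursive. Then $y$ satisfies \eqref{eq:recursive} generically. For $n$ large, none of the integers $n$ and $T^jn+t$ belongs to $\Sigma'$. So, for $y$, both sides of \eqref{eq:recursive} are given by polynomials on some class containing $n$, and these polynomials must be equal. Thus $y$ satisfies \eqref{eq:recursive} for all large $n$.

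It follows that every large $n\in E$ has a predecessor $T^jn+t\in E$, with $1\le j\le h$ and $|t|\le h$. This predecessor is smaller than $n$, and each integer is the predecessor of finitely many others. Suppose that $E$ is infinite. By K\"onig's lemma, it contains an infinite chain $n_0<n_1<\cdots$ with
\[
n_{i+1}=\alpha^{j_{i+1}-j_i}n_i+O(1),\qquad 1\le j_{i+1}-j_i\le h.
\]
Then $\alpha^{-j_i}n_i$ converges, and the limit is positive because $n_i\to\infty$ and the errors are summable. So $\log n_i=\theta+j_i\log\alpha+o(1)$ for some real $\theta$.

Let $\Omega$ be the closed set of limit points of $\log n_i$ in $\R/(\log\beta)\Z$. The multiples of $\log\alpha$ are dense in this circle and the $j_i$ have bounded gaps. So finitely many translates of $\Omega$ cover the circle, and $\Omega$ contains an interval. This contradicts Corollary~\ref{cor:thin}(b) in base $\beta$. Hence $E$ is finite. The particular cases listed in the theorem follow from Lemma~\ref{lem:recursive}.

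Assume now that $x$ is a uniformly recurrent word over a finite alphabet. Then each $P_z$ is a constant. There are arbitrarily long intervals disjoint from $E$, so every prefix of $x$ occurs in $y$. By compactness, there is $z\in\Zh$ such that $x(n)=P_{z+n}$ whenever $z_p+n\notin\Sigma'$. The function $z'\mapsto P_{z+z'}-P_{z'}$ is locally constant where it is defined, and it vanishes generically. So it vanishes wherever it is defined, which includes all but finitely many integers.
\end{proof}

For example, a sequence that is both $\frac32$-regular and $\frac52$-regular is eventually a quasi-polynomial of odd period. For automatic sequences, the theorem takes the following form.

\begin{corollary}\label{cor:automatic}
Let $k\ge2$ be an integer, let $\frac pq$ be a base with $q>1$, and let $x$ be a sequence over a finite alphabet.
\begin{enumerate}
\item If $k$ and $p$ are multiplicatively independent, then $x$ is both $k$-automatic and $\frac pq$-automatic if and only if it is eventually periodic with a period coprime to $q$.
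\item If $k$ and $p$ are powers of $b$, then $x$ is both $k$-automatic and $\frac pq$-automatic if and only if there are an integer $m$ coprime to $q$, an integer $l\ge1$ and a finite set $C\subseteq\Q\cap\Z_b$ such that, for large $n$, the letter $x(n)$ is a function of
\[
n\bmod m,\qquad \nu_b(n-c)\bmod l,\qquad \frac{n-c}{b^{\nu_b(n-c)}}\bmod b^l\qquad(c\in C).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The bases $k$ and $\frac pq$ are multiplicatively independent, and $E$ is finite by Theorem~\ref{thm:main}(3). Each $P_z$ is a constant taken from the alphabet. So only the patterns $f_0$ occur in the proof of part (2), and their sequences $h_i$ take finitely many values. Linear recurrent sequences with finitely many values are eventually periodic, which gives the stated form.

Conversely, for a sequence of this form, the stable spaces built in Lemma~\ref{lem:closure} and in the proof of Theorem~\ref{thm:main}(1) consist of sequences with finitely many values. So the state vector takes finitely many values, and these are the states of an automaton.
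\end{proof}

By Theorem~\ref{thm:main}(3), the necessity of these conditions extends to two non-integer bases for uniformly recurrent words and for fixed points of block substitutions. We now return to the motivating example of \cite{RS2}.

\begin{corollary}
The sum-of-digits sequence in base $\alpha$ is not $\beta$-recognizable for any base $\beta$ multiplicatively independent of $\alpha$. In particular, if $q>1$, the sum-of-digits sequence in base $\frac pq$ is not $k$-regular for any $k\ge2$.
\end{corollary}

\begin{proof}
This sequence is $\alpha$-recognizable, since it spans a stable space together with the constants. If it were $\beta$-recognizable, it would be generically equal to a polynomial on some class, and hence equal to it on all of a smaller class. As it is $O(\log n)$, it would be constant there. But every class contains integers whose representation has any prescribed factor, so the sum of digits is unbounded on it.
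\end{proof}

\begin{remark}\label{rem:open}
We expect that $E$ is always finite, but we have not proved this for arbitrary automatic sequences in two non-integer bases. The difficulty is the following. The words of $2\{0,1\}^*$ that represent integers in base $\frac32$ give the orbit $1,2,3,5,8,12,\ldots$ of the map $n\mapsto\lceil 3n/2\rceil$. The terms of this orbit that are divisible by $3^j$ form a thin $\frac32$-automatic set. Deciding whether such a set is finite is a problem of the same nature as Mahler's \cite{Mahler}. If it is infinite, we cannot exclude that it visits the orbit so rarely that the last step of our proof fails. What remains to be shown is that an infinite thin set cannot be the support of a sequence recognizable in two independent bases. By Corollary~\ref{cor:thin}(b), the logarithms of its elements would have a nowhere dense set of limit points both modulo $\log\alpha$ and modulo $\log\beta$.
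\end{remark}

\end{document}
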